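\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Geography of Cubic del Pezzo Fibrations: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown, Corti and Zucconi determined the families of cubic del Pezzo
fibrations over $\PP^1$, and marked on their chart the families where they
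found a nonsquare Sarkisov link or a $K$-trivial contraction. We give a short
proof of this geography theorem. The class group of a general member is read
off from the monodromy along one loop, which is the covering transformation of
a cyclic cubic surface. All the links come from rings with at most two
relations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cubic del Pezzo fibrations}

We work over $\CC$. Fix integers $n$ and $0\le a\le b\le c$, and put $d=a+b+c$.
The scroll $\FF=\FF(0,a,b,c)$ is the $\PP^3$-bundle over $\PP^1$ with
homogeneous coordinates $u,v;x,y,z,t$ of classes
\[
L,\ L;\quad M,\ M-aL,\ M-bL,\ M-cL.
\]
We study hypersurfaces $X=(F=0)\in|3M+nL|$. \emph{General} means in a nonempty
Zariski open set.

\begin{conv}
As in \cite{BCZ}, $X\to\PP^1$ is a \emph{$dP_3$ fibration} if $X$ has
Gorenstein terminal (that is, isolated cDV) singularities, is locally
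factorial, and has Picard rank $2$. It satisfies the \emph{$K^2$ condition} if
$K_X^2$ is not interior to the Mori cone, and \emph{condition $(\ast)$} if
$-K_X$ is not interior to the mobile cone.
\end{conv}

\begin{dfn}
The quadruple $(n;a,b,c)$ is \emph{admissible} if
\[
n+3a\ge0,\qquad n+c\ge0,\qquad\text{and either } n+3b>0\text{ or } n=b=0<c .
\]
\end{dfn}

\subsection{Geography}

Brown, Corti and Zucconi state their theorem as a picture
\cite[Figure~1, \S4.3.2]{BCZ}. The four parts below are, in order, its dots,
its line, its bullets and its circles.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If $|3M+nL|$ contains a $dP_3$ fibration, then $(n;a,b,c)$ is
admissible. Conversely, if $(n;a,b,c)$ is admissible, a general member $X$ is
a $dP_3$ fibration with $\Cl X=\ZZ M\oplus\ZZ L$ and at worst isolated $cA$
points. The pairs $(n,d)$ that occur are those with $n\ge0$ other than
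$(0,0)$, and those with
\[
n=-N<0,\qquad d\ge N+\lceil N/3\rceil+\lfloor N/3\rfloor+1 .
\]
\item A $dP_3$ fibration satisfies the $K^2$ condition if $3d+5n\ge12$. For
$n<0$ the converse holds.
\item Let $X$ be any $dP_3$ fibration in one of the first nine families of
Table~\ref{tab}, or a general member of the subsystem \eqref{eq:special} of one
of the last three. Then $X$ is a $dP_3$ fibration that fails $(\ast)$, and its
2-ray game is a nonsquare Sarkisov link to the model shown.
\item Let $(n;a,b,c)$ be admissible with $n+a+c=2$, and different from
$(2;0,0,0)$ and $(1;0,0,1)$. Then a general $X$ satisfies $(\ast)$, and its
2-ray game runs through canonical 3-folds to a $K$-trivial contraction. This
is a fibration if $b=c$, and a divisorial contraction to a strictly canonical
3-fold if $b<c$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|l|}
\hline
\text{No.}&(n;a,b,c)&\kappa&r&\text{other model}\\
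\hline\hline
 &(1;0,0,0)&-1&0&\PP^3\\
 &(0;0,0,1)&-1&0&Y_3\subset\PP^4\\
1&(1;0,0,1)&0&1/3&Y_{3,3}\subset\PP(1^5,2)\\
2&(0;0,1,1)&0&1&dP_3\text{ fibration}\\
3&(-1;1,1,1)&0&1&\text{conic bundle over }\PP^2,\ \deg\Delta=7\\
4&(-2;1,1,2)&0&1&Y_4\subset\PP(1^4,2)\\
5&(-2;1,2,2)&1&2&dP_2\text{ fibration}\\
6&(-3;1,2,3)&1&2&Y_6\subset\PP(1^3,2,3)\\
7&(-3;1,3,3)&2&3&dP_1\text{ fibration}\\
\hline
8&(-1;1,1,2)&1&4/3&Y_{3,4}\subset\PP(1^4,2^2)\\
9&(-2;1,1,3)&1&4/3&Y_{6,6}\subset\PP(1^2,2^2,3,5)\\
10&(-2;1,2,3)&2&7/3&Y_{3,6}\subset\PP(1^3,2^2,3)\\
\hline
\end{array}
\]
\caption{The links, numbered as in \cite[Table~2]{BCZ}. Here $-K_X=M-\kappa L$,
and $L$ and $M-rL$ span the mobile cone.\label{tab}}
\end{table}

In particular, the fibrations in part 3 are not birationally rigid, except
possibly No.~2, whose rigidity \cite{BCZ} also leaves open. Part 4 includes the
general members of Nos.~8--10.

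\subsection{The known proof}

The difficult point in part 1 is the class group, because for $n<0$ the linear
system has a base curve and its general member may be singular. The only
earlier proof we know is the sketch in \cite[\S4.3.3]{BCZ}, on which
\cite{Ch} also relies. It applies the Lefschetz theorem on a flipped scroll,
computes the Galois orbits of the 27 lines on the surface
$py^3+qz^3+rt^3+x^2t=0$ over $\CC(s)$, applies Segre's theorem, and passes from
this special surface to the general one.

We keep the idea of starting from a special member, but take the member
$h(x,y,t)=sz^3$. Its monodromy around $s=0$ is an automorphism of the fibre
with quotient $\PP^2$, so it fixes only the multiples of the hyperplane class.
This one observation replaces the flip, the Lefschetz theorem, the computation
with the 27 lines and Segre's theorem. Cyclic cubic surfaces are classical; see
\cite{Med} for the monodromy of their universal family. Our arguments for the
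necessity of the inequalities and for the $cA$ points are those of \cite{BCZ}.

\subsection{Sarkisov links}

In \cite[\S4.4]{BCZ} the links of Nos.~5 and 8 are followed wall by wall, and
the others are tabulated. We treat all twelve together. One formula
\eqref{eq:special} gives the special members of Nos.~8--10, the same loop shows
that they are factorial, and terminality is checked on one chart. The formula
extends case 8b of \cite{BCZ} and was suggested by the antiflips tabulated
there. We confirm the tentative models of \cite{BCZ} for 8b and 9, and obtain a
different one for No.~10.

The tools in this part are known. We use the theory of Hu and Keel \cite{HK},
recalled in the Appendix; for its application to links see \cite{BZ,AZ}.
Lemma~\ref{lem:cox} is an instance of a standard way to compute Cox rings of
hypersurfaces \cite{AL,Ott,HLU}, and its extra generator is the unprojection
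variable of \cite[\S4.4.3]{BCZ}. No result of \cite{BCZ} is used in the proofs.

\subsection{Scope}

We prove the theorem that \cite{BCZ} spells out for its Figure~1. We do not
revisit the separate study of conic bundles in that paper, or the further
annotations of its Table~2, such as the numbers of flopped curves and the
second special subfamily 8a. We also do not claim that Table~\ref{tab} contains
every family that fails $(\ast)$, which \cite{BCZ} offers only as a belief. See
also Remark~\ref{rem:legend}.

\section{Geography of $dP_3$ fibrations}

\subsection{Notation and numerology}

The coefficient of $x^iy^jz^kt^l$ in $F$ is a form in $u,v$ of degree
$n+ja+kb+lc$, and is zero if this number is negative. Thus $X$ contains the
curve $\Gamma=(y=z=t=0)$ when $n<0$. On $\FF$ we have $L^2=0$, $M^3L=1$ and
$M^4=d$. By adjunction,
\[
-K_X=M-\kappa L,\qquad \kappa=n+d-2 .
\]
We write $X_s$ for a fibre and $H$ for its hyperplane class.

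Let $U\subset\PP^1$ be the set over which the fibres are nonsingular cubic
surfaces. Since $X$ is nonsingular over $U$, a Weil divisor $D$ on $X$ has
restrictions $D_s\in\Pic X_s=H^2(X_s,\ZZ)$ for $s\in U$. These form a locally
constant family of classes, so $D_s$ is invariant under monodromy.

\subsection{The class group}

\begin{lem}\label{lem:crit}
If $X$ has isolated cDV singularities, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is a $dP_3$ fibration.
\item[(b)] All fibres are integral, and $D_s\in\QQ H$ for every Weil divisor
$D$ and some (hence every) $s\in U$.
\item[(c)] $\Cl X=\ZZ M\oplus\ZZ L$.
\end{itemize}
\end{lem}

\begin{proof}
Assume (a). Every divisor is numerically a rational combination of $M$ and
$L$, so $D_s\in\QQ H$. A component of a fibre is then numerically a multiple of
$L$, so it has degree zero on all curves in fibres. Any two components of a
cubic surface meet, so the fibres are irreducible. A fibre cannot be a triple
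plane, since $\ell^3+sA=0$ is singular along $s=\ell=A=0$. This gives (b).

Assume (b), and write $D_s=qH$. Then $q\in\ZZ$, because $X_s$ contains a line.
The class $D-qM$ is trivial on all fibres over $U$, so it is a pullback over
$U$. It is therefore a combination of components of fibres, that is, a multiple
of $L$. This gives (c), which clearly implies (a).
\end{proof}

\begin{dfn}
An equation $F$ is \emph{cyclic} if setting $(u,v)=(1,s)$ turns it into
$h-s^mw^3$, where $w$ is one of $x,y,z,t$, the form $h$ is a nonsingular cubic
in the other three with constant coefficients, and $3\nmid m$.
\end{dfn}

\begin{pro}\label{pro:loop}
Let $V\subset H^0(\FF,3M+nL)$ be a vector subspace containing a cyclic
equation. For general $F\in V$, there is a loop in $U$ whose monodromy on
$H^2(X_s,\QQ)$ fixes only $\QQ H$. Hence $D_s\in\QQ H$ for every Weil divisor
$D$ on $X$.
\end{pro}

\begin{proof}
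For the cyclic equation take the circle $s=e^{i\theta}$. Multiplying $w$ by
$e^{-im\theta/3}$ carries the nonsingular surface $S=(w^3=h)$ to the fibre over
$e^{i\theta}$. So the monodromy is a generator of the group of the cyclic
triple cover $S\to\PP^2$, and its invariants are $H^2(\PP^2,\QQ)=\QQ H$.

Deforming a loop of nonsingular cubic surfaces preserves the conjugacy class of
its monodromy. The same circle therefore works for all $F$ near the cyclic
equation. Now the singular fibres lie over the zeros of the discriminant, a
binary form in $u,v$ depending polynomially on $F$. Let $V^\circ\subset V$ be
the Zariski open set where this form is nonzero and has the largest number of
distinct zeros. It is dense and path connected, so it contains an $F$ for which
the circle works. Along a path in $V^\circ$ the zeros move without colliding,
and an isotopy of $\PP^1$ carries the loop along with them. Thus every
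$F\in V^\circ$ has such a loop.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part 1}\label{sec:geog}

\paragraph{Necessity}
A line on a nonsingular cubic surface is not proportional to $H$. So, by
Lemma~\ref{lem:crit}, a $dP_3$ fibration contains no surface that cuts a line
on the general fibre. If $n+3a<0$, then $X$ contains such a surface, namely
$z=t=0$. If $n+c<0$, then $F\in(y,z,t)^2$ and $X$ is singular along $\Gamma$.
Otherwise admissibility can fail only if $a=b$ and $n=-3b$, with $b>0$ or
$c=0$. If $b>0$, then $F|_{t=0}$ is a cubic in $y,z$ with constant
coefficients, and $X$ contains a surface $t=\ell(y,z)=0$. If $c=0$, then $X$ is
a product and contains $\PP^1\times(\text{line})$.

\medskip
Now let $(n;a,b,c)$ be admissible and $F$ general. We verify the hypothesis of
Lemma~\ref{lem:crit} and its condition (b).

\paragraph{Singularities}
Since $n+3a\ge0$, every cubic monomial in $y,z,t$ can occur in $F$. So the base
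locus lies in $\Gamma$, and it is empty if $n\ge0$. By Bertini's theorem it
remains to look along $\Gamma$ when $n<0$. Put $x=1$. On $\Gamma$ the
derivative $\partial F/\partial t$ is the coefficient of $x^2t$, a general form
of degree $n+c\ge0$. So $X$ can be singular only at the zeros of this form, and
these zeros are simple. If $s$ is a local parameter at one of them, the
quadratic part of $F$ contains $st$ but not $s^2$, so it has rank at least $2$.
Any singularity is thus an isolated $cA$ point.

\paragraph{Fibres}
For each $s\in\PP^1$, restricting $F$ to the plane $x=0$ in the fibre over $s$
is a linear surjection onto the 10-dimensional space of ternary cubics. The
products of a linear and a quadratic form make up a closed subset of dimension
$3+6-1=8$. As $s$ moves in one dimension only, a general $F$ avoids this subset
for all $s$. Every fibre then has an integral plane section, so it is integral.

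\paragraph{Monodromy}
Proposition~\ref{pro:loop} applies, with the cyclic equation
\[
\begin{cases}
u^{n+c}x^2t+u^{n+3a}y^3+u^{n+3c}t^3-u^{n+3b-1}v\,z^3&\text{if }n+3b>0,\\
x^3+y^3+z^3-u^{3c-1}v\,t^3&\text{if }n=b=0<c.
\end{cases}
\]
Hence $X$ is a $dP_3$ fibration with $\Cl X=\ZZ M\oplus\ZZ L$.

\paragraph{The pairs $(n,d)$}
For $n\ge0$ take $a=b=0$. For $n=-N<0$, admissibility says that
$a\ge\lceil N/3\rceil$, $b\ge\lfloor N/3\rfloor+1$ and $c\ge N$. These three
bounds are in nondecreasing order, and $c$ can be increased freely. \qed

\subsection{The $K^2$ condition}

We prove part 2. The classes $L$ and $M$ are nef and nonzero on $X$, and
\[
K_X^2\cdot L=3,\qquad K_X^2\cdot M=3d+n-6\kappa=12-3d-5n .
\]
An interior point of the Mori cone is positive on both, which gives the first
assertion. If $n<0$, then $M$ is trivial on $\Gamma\subset X$, while $L$ is
trivial on curves in fibres. So $L$ and $M$ span the nef cone, and the converse
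follows by duality. \qed

\section{Nonrigid $dP_3$ fibrations and $K$-trivial contractions}

\subsection{The Cox ring}

Put $R(X)=\bigoplus_{p,q}H^0(X,pM-qL)$. For $p>0$, the \emph{slope} of $pM-qL$
is $q/p$, so $x,y,z,t$ have slopes $0,a,b,c$. A bar over a polynomial means
that we set $u=v=0$.

\begin{lem}\label{lem:cox}
Let $X$ be a $dP_3$ fibration.
\begin{itemize}
\item[(I)] If $\bar F\ne0$, then $R(X)=\CC[u,v,x,y,z,t]/(F)$.
\item[(II)] If $F=uf-v^mg$ with $m\ge1$, and $\bar f,\bar g$ are nonzero and
coprime, then
\[
R(X)=\CC[u,v,x,y,z,t,\eta]/(u\eta-g,\ v^m\eta-f),
\]
where $\eta$ has class $3M-(m+1-n)L$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $R(X)$ consists of the regular functions on the 5-fold
$\hat X=(F=0)\subset(\CC^2\setminus0)\times(\CC^4\setminus0)$. Let $Z$ be the
spectrum of the proposed ring. Where $(u,v)\ne0$, the relations in (II)
eliminate $\eta$ and leave $F=0$. So in both cases $\hat X$ is open in $Z$, and
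the hypothesis shows that its complement has dimension at most $3$. Hence $Z$
is a complete intersection of dimension 5, and functions extend uniquely from
$\hat X$ to $Z$.
\end{proof}

We say that $X$ has \emph{type} I or II accordingly. Let $r$ be the second
largest slope of a generator, counted with multiplicity; in type I, $r=b$. By
Proposition~\ref{pro:game} in the Appendix, $L$ and $M-rL$ span the mobile
cone. Moreover the 2-ray game ends $K$-trivially if $r=\kappa$. If $r>\kappa$,
it is a Sarkisov link provided that the model $X(\tau)$ on which $M-\tau L$ is
ample is terminal for $\tau<\kappa$.

\subsection{The first nine families}

Let $X$ be any $dP_3$ fibration in one of these families. We find its type,
which gives the value of $r$ in Table~\ref{tab}.

If $n<0$, then $c=-n$. As $X$ is generically nonsingular along $\Gamma$, one of
$x^2y,x^2z,x^2t$ occurs in $F$, necessarily with constant coefficient. After
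permuting the variables of slope $c$, we may assume that $x^2t$ occurs. So $X$
has type I.

If $n=0$, then $a=0$, and $F|_{z=t=0}$ is a cubic in $x,y$ with constant
coefficients. It is nonzero, since $X$ does not contain the surface $z=t=0$. So
$X$ has type~I.

If $n=1$, write $F=uf-vg$. A common factor of $\bar f$ and $\bar g$ would split
$X$ if $c=0$, and would split the divisor $t=0$ on $X$ if $c=1$. By
Lemma~\ref{lem:crit}, a divisor of class $M-L$ can split only by containing a
fibre, and no fibre lies in a plane. So $X$ has type II, and $\eta$ has slope
$1/3$.

\subsection{Families 8--10: special members}

Here $a=1$, $n=1-c$ and $\kappa=b<c\le3$. Put $m=n+3b$, so that $m=2,1,4$
respectively, and consider the subsystem
\begin{equation}\label{eq:special}
F=uf-v^mg,\qquad f\in H^0(\FF,3M-cL),\quad g\in H^0(\FF,3M-3bL).
\end{equation}

\begin{lem}
A general member of \eqref{eq:special} is a $dP_3$ fibration of type II, with
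$r=b+1/3$.
\end{lem}

\begin{proof}
We repeat the three checks of Section~\ref{sec:geog}. Every cubic monomial in
$y,z,t$ can occur in $f$, and $z^3,t^3$ can occur in $g$. So any base point off
$\Gamma$ lies on $u=z=t=0$. If $b=1$ there is none, since $y^3$ can occur in
$g$. In No.~10, $F|_{z=t=0}$ is a nonzero multiple of $uy^3$, so $X$ is
nonsingular at these points. The coefficient of $x^2t$ in $F$ is a nonzero
linear form, so the argument along $\Gamma$ is unchanged.

The argument for the fibres is unchanged where $u\ne0$. The fibre over $u=0$ is
integral for $g=z^3+v^{2c-3b}xt^2$, hence for general $g$. A cyclic equation is
given by $f=x^2t+u^{3-c}y^3+u^{2c}t^3$ and $g=z^3$. For this choice $\bar f$
and $\bar g$ are coprime, so they are coprime in general. Finally, $\eta$ has
slope $b+1/3<c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part 3}

In every row $r>\kappa$, so $(\ast)$ fails.

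\paragraph{Terminality}
Since $X(\tau)=X$ for $\tau<0$, we need only treat $0<\tau<\kappa$, which
arises in Nos.~5--10. We use the description of $X(\tau)$ as a quotient given
in the Appendix. Away from $u=v=0$, it is an open subset of $X$.

At a point with $u=v=0$ we have $x\ne0$. Otherwise $y\ne0$ and $\tau>1$, so we
are in No.~7 or 10. There $\bar F$, respectively $\bar f$, reduces modulo $x$
to $\alpha y^3$. Since $X$ does not contain $z=t=0$, we have $\alpha\ne0$, a
contradiction.

So put $x=1$. The remaining $\CC^\times$ acts on $u,v,y,z,t,\eta$ with weights
\[
1,\ 1,\ -1,\ -b,\ -c,\ -(3b+1).
\]
Up to a scalar, $\bar F$ (in type I) or $\bar f$ (in type II) equals $t-p(y,z)$
for a polynomial $p$ without constant term.

In type I we can therefore solve $F=0$ locally for $t$. A point with $y\ne0$
has trivial stabiliser and is nonsingular. A point with $y=0$ has $z\ne0$, and
is of type $\frac1b(1,1,-1)$.

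In type II, the points with $u=v=0$ satisfy $t=p$ and $\gamma=0$, where
$\gamma=\bar g(1,y,z,p)$ is a binary cubic in $y^b$ and $z$. For general $f,g$
it has three distinct roots, none at $y=0$. Indeed the value $z^3+y^{3b}$ is
attained, by $g=z^3+y^3$ if $b=1$, and by $g=z^3+xt^2$, $p=y^3$ if $b=2$. If
$y\ne0$, the two relations can thus be solved for $z,t$, and the point is
nonsingular. If $y=0$, then $z=t=0$ and $\eta\ne0$. Since $f,g\in(y,z,t)$, the
relations can be solved for $u,t$, and the point is of type
$\frac1{3b+1}(1,-1,-b)$.

Quotient singularities $\frac1N(1,-1,e)$ with $e$ prime to $N$ are terminal
\cite{YPG}. So in every row the game is a Sarkisov link.

\paragraph{The other model}
In the first row the last contraction is $(x:y:z:t)$, onto $\PP^3$. In the
other rows, give the class $pM-qL$ the weight $cp-q$. Then $u,v,x,y,z$ have
weights $1,1,c,c-a,c-b$, and $F$ has weight $3c+n$.

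If $b<c$, each monomial in the generators other than $t$, of sufficiently
divisible weight, reaches slope $r$ on multiplication by a unique power of $t$.
So the image of the last contraction is $\Proj R(X)/(t-1)$, the weighted
complete intersection in the table.

In Nos.~2, 5 and 7 the last contraction is $(z:t)$. Its fibres have degree
$3c+n$ in $\PP(1,1,c,c-a)$, so they are del Pezzo surfaces of degrees 3, 2 and
1. In No.~3 it is $(y:z:t)$. Here $F$ is a quadratic form in $u,v,x$ with
diagonal entries of degrees $3,3,1$, so the discriminant has degree 7. The last
contraction is never defined by a multiple of $L$, so no link is square. \qed

\subsection{Proof of Theorem~\ref{thm:main}, part 4}

The condition $n+a+c=2$ says that $\kappa=b$. If $n>0$, the family is
$(1;0,1,1)$. Then $F=uf-vg$, where $\bar f,\bar g$ are general cubics in $x,y$.
So $X$ has type II with slopes $0,0,1/3,1,1$, and $r=b$.

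If $n\le0$, then a general $X$ has type I, because some monomial has a
coefficient of degree zero. For $n=0$ take $x^3$. For $n<0$ we have $a\ge1$ and
$2-a=n+c\ge0$; take $x^2t$ if $a=2$, and $x^{3+n}y^{-n}$ if $a=1$.

Thus $r=\kappa$ in all cases. By Proposition~\ref{pro:game}, $(\ast)$ holds and
the last contraction is $K$-trivial. It is a fibration if $b=c$, and contracts
the divisor $t=0$ if $b<c$.

For the singularities, consider the anticanonical surface $T=X\cap(z=0)$. It is
a general member of $|3M+nL|$ on $\FF(0,a,c)$, so the argument of
Section~\ref{sec:geog} shows that it has at worst Du Val points of type $A$.
Inversion of adjunction \cite[Theorem~5.50]{KM} says that the pair formed with
a normal klt Cartier divisor is plt near that divisor. So $(X,T)$ is plt, and
hence canonical, since $K_X+T\sim0$. Its discrepancies are the orders of a
rational 3-form with divisor $-T$. They do not change during the game, which
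extracts no divisor and does not contract $T$. So all the 3-folds in the game
are canonical. If $b<c$, the contracted divisor has discrepancy zero, so the
last one is not terminal. \qed

\begin{rem}\label{rem:legend}
Part 4 follows the text of \cite[\S4.3.2]{BCZ}, which concerns general members,
whereas the legend of the figure says ``every''. Our argument gives the
$K$-trivial ending for every $dP_3$ fibration of type I in these families. Type
I is automatic when $n<0$ and $n=-c$ or $n=-3a$. This covers all the families
labelled $(abc)$ in the figure except $(-1;1,2,2)$ and $(-2;1,3,3)$, where we
need $x^2y$, respectively $xy^2$, to occur in $F$.
\end{rem}

\appendix
\section{The 2-ray game of a Cox ring}

\subsection{Models as quotients}

We use the following result of Hu and Keel \cite[1.10, 1.11, 2.3, 2.9]{HK}. Let
$X$ be a $\QQ$-factorial projective variety with $\Pic(X)_\QQ=N^1(X)_\QQ$ and
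finitely generated Cox ring. Then its mobile cone is the union of the nef cones
of finitely many small $\QQ$-factorial modifications $X_i$. Nef divisors on
$X_i$ are semiample, and $X_i$ is the GIT quotient of the spectrum of the Cox
ring for any class that is ample on $X_i$.

Now let $X$ be as in Lemma~\ref{lem:cox}. Ordered by slope, the models form the
2-ray game $X=X_0\dashrightarrow\cdots\dashrightarrow X_N$. Let $\tau$ be a
rational number that is not the slope of a generator, and suppose that
$M-\tau L$ is ample on $X_i$; we write $X_i=X(\tau)$. Give $u,v$ the slope
$-\infty$. Then $X(\tau)$ is the geometric quotient by $(\CC^\times)^2$ of the
open subset of $\Spec R(X)$ where some generator of slope $<\tau$ and some
generator of slope $>\tau$ are nonzero.

\subsection{The end of the game}

Order the generators by slope, and let $w,w'$ be the last two, with slopes
$r\le r'$.

\begin{pro}\label{pro:game}
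\begin{enumerate}
\item The mobile cone is spanned by $L$ and $M-rL$.
\item The contraction $\pi\colon X_N\to Y$ defined by $M-rL$ is a fibration if
$r=r'$, and is birational with exceptional divisor $w'=0$ if $r<r'$.
\item If $r=\kappa$, then $\pi$ is $K$-trivial. If $r>\kappa$ and $X(\tau)$ is
terminal for all $\tau<\kappa$, then the game is a Sarkisov link.
\end{enumerate}
\end{pro}

\begin{proof}
The relations have no linear terms, so no generator is a product of two
nonconstant homogeneous elements. Since $\Cl X=\ZZ M\oplus\ZZ L$, the
generators therefore define distinct prime divisors. A suitable multiple of
$M-rL$ has among its sections a power of $w$ and a monomial in $u,w'$, so it is
mobile. Every monomial of slope $>r$ is divisible by $w'$. This proves 1.

The effective cone is spanned by $L$ and $M-r'L$, so $\pi$ is birational
exactly when $r<r'$. It is not small, since $M-rL$ lies on the boundary of the
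mobile cone. Its exceptional divisor has slope $>r$, so it is $w'=0$. This
proves 2.

Let $M-\sigma L$ span the edge of larger slope of the nef cone of $X_i$, and let
$C$ be a curve that it contracts. Then $L\cdot C>0$, since
$M-(\sigma-\varepsilon)L$ is ample, and
\[
-K_{X_i}\cdot C=(\sigma-\kappa)\,L\cdot C .
\]
So $\pi$ is $K$-trivial if $r=\kappa$ and $K$-negative if $r>\kappa$. Likewise
the small moves with $\sigma\ge\kappa$ are flops or flips, and these do not
decrease discrepancies \cite[Lemma~3.38]{KM}. Under the last hypothesis, all
the $X_i$ are therefore terminal and $\pi$ is an extremal Mori contraction.
Either it is a Mori fibre space, or it is divisorial and $Y$ is a
$\QQ$-factorial terminal Fano 3-fold of rank 1.
\end{proof}

\end{document}
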